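\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{On the RSK shape of a weakly dependent sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The RSK correspondence assigns a Young diagram to every sequence of $n$ distinct numbers. For independent, identically distributed letters, the longest rows and columns have Tracy--Widom fluctuations of order $n^{1/6}$. Is this still true when each letter depends on its neighbors?

We show that it is, under a mixing condition and a bound on the joint densities of pairs of letters. If the mixing is exponential, the first $k$ rows and columns can be coupled with those of a uniform permutation with expected error $(\log n)^{O(1)}$. The result applies to Gaussian ARMA sequences, to Markov chains with transition densities bounded above and below, and to uniform alternating permutations.
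\end{abstract}

\section{Introduction}
The Robinson--Schensted--Knuth (RSK) correspondence attaches a partition $\lambda(X)$ of $n$ to a sequence $X=X_1\cdots X_n$ of distinct real numbers. Its largest part $\lambda_1$ is the length of a longest increasing subsequence. When the $X_i$ are independent with a common continuous law, Baik, Deift and Johansson \cite{BDJ} proved that $n^{-1/6}(\lambda_1-2\sqrt n)$ converges to the Tracy--Widom distribution. How much dependence does this theorem tolerate? The central limit theorem and the classical extreme value theorems both extend to weakly dependent sequences. For $\lambda_1$, as far as we know, the fluctuations had not been determined even for a first order autoregressive sequence, or for a uniform alternating permutation.

We settle the question for mixing sequences whose pairs of letters satisfy a mild density bound. We first estimate the effect on $\lambda$ of replacing one short block of letters by independent ones. We then replace all the blocks in turn, and show that for exponentially mixing sequences the errors add up to a power of $\log n$.\footnote{Throughout, $k$ and $p$ are fixed positive integers. The positive constants $C$ and $c$, and those implicit in $O(\cdot)$, may change from line to line. In the statement and proof of Theorem \ref{thm:main} they depend only on $k$ and $p$.} This is far below the scale $n^{1/6}$, so the longest rows and columns inherit the limit laws of the independent case.

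The rest of this section fixes notation and describes earlier work. Section \ref{sec:one} treats a single replacement. Section \ref{sec:all} derives the main theorem from one lemma and gives examples, and Section \ref{sec:near} proves that lemma. Section \ref{sec:conclusions} lists some questions that remain open.

\subsection{Notation and Preliminaries}
A \emph{word} is a finite sequence of distinct real numbers, called its letters. Concatenation is written $vw$. A \emph{chain} is an increasing subsequence. We write $w^{\le y}$ for the subword of letters that are at most $y$. The \emph{complement} of a word replaces every letter $x$ by $1-x$.

For $u\in[0,1]$ put $\bar u=\min(u,1-u)$, and let $\nu$ be the measure on $[0,1]$ with density $\bar u^{-1/2}$. It dominates Lebesgue measure and has total mass $\sqrt8$.

Let $K\ge1$ and let $p$ divide $n$. A random word $X=X_1\cdots X_n$ with letters in $(0,1)$ is \emph{$(K,p)$-admissible} if the following hold.
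\begin{enumerate}
\item[(A1)] For each $0\le s<n/p$, the average of the laws of $X_{sp+1},\dots,X_{sp+p}$ is uniform on $[0,1]$.
\item[(A2)] For all $i\ne j$, the law of $(X_i,X_j)$ is at most $K\,\nu\otimes\nu$.
\end{enumerate}
By (A1), each letter has density at most $p$. A stationary sequence with a continuous distribution function satisfies (A1) with $p=1$ once that function is applied to its letters, which almost surely preserves their order. Condition (A2) holds for bounded pair densities, and also allows the blow-up near the corners that occurs for Gaussian sequences.

Dependence is measured by the usual \emph{$\beta$-mixing coefficient}. We let $\beta(g)$ be the maximum over $i$ of the total variation distance between the joint law of
\[
(X_1,\dots,X_i)\quad\text{and}\quad(X_{i+g+1},\dots,X_n)
\]
and the product of their laws. The letters $U_1,U_2,\dots$ are always independent, uniform on $[0,1]$, and independent of $X$.

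\subsection{The Robinson--Schensted--Knuth Correspondence}
To insert a letter $x$ into a tableau, place it in the first row instead of the smallest entry larger than $x$, and insert the displaced entry into the second row by the same rule. If a row has no larger entry, the letter is appended to it and the process stops. Inserting the letters of $w$ from left to right gives the tableau $P(w)$. Its shape is $\lambda(w)$, with column lengths $\lambda'_i(w)$. The \emph{reading word} of a tableau lists its rows from the last to the first, each in increasing order. The following facts are standard \cite{Ful}.

\begin{proposition}\label{prop:rsk}
\begin{enumerate}
\item[(i)] The first $j$ rows of $P(wv)$ are determined by $v$ and the first $j$ rows of $P(w)$.
\item[(ii)] Every tableau is the insertion tableau of its reading word.
\item[(iii)] The entries of $P(w)$ that are at most $y$ form $P(w^{\le y})$.
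\item[(iv)] A standard tableau of shape $\lambda$ is the insertion tableau of exactly $f^\lambda$ permutations, where $f^\lambda$ is the number of standard tableaux of that shape.
\end{enumerate}
\end{proposition}

Put $G_j(w)=\lambda_1(w)+\dots+\lambda_j(w)$ and $G'_j(w)=\lambda'_1(w)+\dots+\lambda'_j(w)$.

\begin{theorem}[Greene \cite{Gre}]\label{thm:greene}
$G_j(w)$ is the largest total size of $j$ disjoint chains in $w$. The same holds for $G'_j(w)$ and decreasing subsequences.
\end{theorem}

\begin{theorem}[\cite{BDJ,Oko,BOO,Joh}]\label{thm:bdj}
For a uniform permutation of size $n$, the vector $n^{-1/6}(\lambda_i-2\sqrt n)_{i\le k}$ converges in law to the $k$ largest points of the Airy point process. The first coordinate converges to the GUE Tracy--Widom law, together with its moments. The same holds for the columns.
\end{theorem}

\subsection{Motivation and Related Work}
Our starting point is an idea that Bhatnagar and Linial \cite{BL} used to bound the Lipschitz constant of the RSK correspondence. By Greene's theorem, a local change in a word moves each partial sum $G_j$ by at most one, because an optimal family of chains can be repaired by discarding the affected letter.

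Kammoun \cite{Kam18,Kam20} used Lipschitz bounds of this kind to extend Theorem \ref{thm:bdj} to conjugation invariant permutations with few cycles. The basic argument there alters $o(n^{1/6})$ letters. In our setting a linear number of letters must be altered, as one sees for an alternating permutation by counting double ascents. We therefore use the repair argument twice: to bound the effect of a change, and to identify the few letters that can have any effect.

First order asymptotics of monotone subsequences are known for many non-uniform models, among them independent points with a density \cite{DZ}, conjugacy classes \cite{Dub} and Luce permutations \cite{BD}. For Markov chains on a fixed finite alphabet the fluctuations have order $\sqrt n$ and are of a different nature \cite{Kup,HL}. Closest to our setting, Iwao, Nakamura and Nakano \cite{INN} estimate $\lambda_1$ along orbits of dyadic-type chaotic maps by extracting subsequences that behave like independent samples. Such deterministic orbits violate (A2), and our theorem does not cover them.

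Several other ideas are borrowed. Replacing the letters one block at a time is Lindeberg's method; see \cite{Cha}. Proposition \ref{prop:rows} is a case of the invariance of last passage values under RSK; see \cite{DOV}. Proposition \ref{prop:density} is a one-sided form of the Gibbs property of non-intersecting paths \cite{CH}, which has been used to study near-maximizers in \cite{CHH}. The task here is to bound the set of near-maximizers when one side of the word is independent and the other side is arbitrary.

\section{Bounds on the Effect of a Single Replacement}\label{sec:one}
In this section we compare two words that differ in one block of $p$ letters. We fix an integer $g\ge p$ and write
\[
\Gamma(w)=(G_1(w),\dots,G_k(w),G'_1(w),\dots,G'_k(w)).
\]

\subsection{Letters That Can Be Deleted}
We begin with the Lipschitz bound, in the form that we need; compare \cite[Proposition 2.1]{BL}.

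\begin{proposition}\label{prop:lip}
Inserting a letter anywhere in a word increases each coordinate of $\Gamma$ by $0$ or $1$.
\end{proposition}
\begin{proof}
A family of monotone subsequences of the old word is one of the new word. A family in the new word loses at most one element when the new letter is removed. Apply Theorem \ref{thm:greene}.
\end{proof}

Let $WR$ be a word with letters in $(0,1)$, and fix $j\le k$. A \emph{cut} is a vector $y\in[0,1]^j$. Let $B(y)$ be the largest total size of $j$ disjoint chains in $W$ such that the $i$-th chain has all its letters in $[0,y_i]$. Define $F(y)$ in the same way for $R$ and the intervals $(y_i,1]$, and put $H=B+F$.

Chains counted by $B(y)$ and $F(y)$ can be concatenated. Conversely, $j$ chains in $WR$ determine a cut: take $y_i$ to be the last letter of the $i$-th chain in $W$, or $0$ if there is none. Hence
\[
G_j(WR)=\max_y H(y).
\]
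A cut is \emph{near-optimal} if $H(y)\ge G_j(WR)-3g$. Let $S_j\subseteq[0,1]$ be the set of all coordinates of near-optimal cuts. Let $S'_j$ be the set of $x$ such that $1-x$ lies in the corresponding set for the complements of $W$ and $R$. The set of \emph{near-optimal heights} is
\[
S=S(W,R)=\bigcup_{j\le k}(S_j\cup S'_j).
\]

\begin{proposition}\label{prop:delete}
Let $D$ have at most $3g$ letters, and let $D^\circ$ be the subword of those that lie in $S(W,R)$. Then $\Gamma(WDR)=\Gamma(WD^\circ R)$.
\end{proposition}
\begin{proof}
Take $j$ disjoint chains that attain $G_j(WDR)\ge G_j(WR)$, and suppose that the $i$-th contains a letter $x$ of $D$. Discarding all letters of $D$ leaves $j$ chains in $WR$ of total size at least $G_j(WR)-3g$. The $i$-th chain lies below $x$ in $W$ and above $x$ in $R$. So there is a near-optimal cut with $y_i=x$, and $x\in S_j$. Thus the optimal family lies in $WD^\circ R$. Taking complements gives the claim for $G_j'$.
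\end{proof}

\subsection{Replacing a Block}
Let $X$ be $(K,p)$-admissible. For a multiple $m$ of $p$ with $m+p+2g\le n$, put
\begin{equation}\label{eq:WR}
Z^{(m)}=U_1\cdots U_mX_{m+1}\cdots X_n,\qquad W=U_1\cdots U_m,\qquad R=X_{m+p+2g+1}\cdots X_n.
\end{equation}
Let $f=\varphi\circ\Gamma$, where $\varphi:\mathbb R^{2k}\to\mathbb R$ is $1$-Lipschitz for the $\ell_1$ norm. The next estimate says that dependence matters only when two nearby letters both lie in $S$.

\begin{proposition}\label{prop:step}
With $S=S(W,R)$,
\[
\bigl|\E f(Z^{(m+p)})-\E f(Z^{(m)})\bigr|\le Cg\bigl(K\,\E\,\nu(S)^2+\beta(g)\bigr).
\]
\end{proposition}
\begin{proof}
Write $Z^{(m)}=WYV_1V_2R$ and $Z^{(m+p)}=WY'V_1V_2R$, where $Y,Y'$ have $p$ letters and $V_1,V_2$ have $g$ letters. For a letter $x$ and for $D\in\{Y,Y'\}$ define
\begin{align*}
\Delta(x)&=f(WxV_2R)-f(WV_2R),\\
\mathcal E(D)&=f(WDV_1V_2R)-f(WV_1V_2R)-\sum_{x\in D}\Delta(x).
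\end{align*}
Proposition \ref{prop:lip} gives $|\Delta|\le2k$ and $|\mathcal E|\le4kp$. The difference to be bounded is
\begin{equation}\label{eq:split}
\E\Bigl[\sum_{x\in Y'}\Delta(x)-\sum_{x\in Y}\Delta(x)\Bigr]+\E\bigl[\mathcal E(Y')-\mathcal E(Y)\bigr].
\end{equation}

The function $\Delta$ is determined by $(W,V_2,R)$. The word $Y'$ is independent of this triple, and so is $Y$ up to an error $\beta(g)$ in total variation. Under exact independence, (A1) shows that both sums have mean $p\,\E\int_0^1\Delta(u)\,du$. So the first term of \eqref{eq:split} is $O(\beta(g))$.

For the second term we use Proposition \ref{prop:delete}, noting that $p+2g\le3g$. It shows that $\Delta(x)=0$ for $x\notin S$, and that $\mathcal E(D)=0$ if no letter of $D$ is in $S$. Suppose that exactly one letter $x$ of $D$ is in $S$ and no letter of $V_1$ is. Then
\[
f(WDV_1V_2R)=f(WxV_2R)\quad\text{and}\quad f(WV_1V_2R)=f(WV_2R),
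\]
so again $\mathcal E(D)=0$. Thus $\mathcal E(D)\ne0$ requires that a letter of $D$ and another letter of $DV_1$ both lie in $S$.

There are at most $p(p+g)$ such pairs. Each has law at most $\max(K,p)\,\nu\otimes\nu$, and is independent of $(W,R)$ up to an error $\beta(g)$. Each therefore lies in $S\times S$ with probability at most $pK\,\E\,\nu(S)^2+\beta(g)$.
\end{proof}

\section{Bounds for the Whole Sequence}\label{sec:all}
In this section we add up the errors of all the replacements, and then check the hypotheses in several examples.

\subsection{Upper Bounds}

\begin{theorem}\label{thm:main}
There is an absolute constant $A$ with the following property. Let $X$ be a $(K,p)$-admissible word of length $n\ge2$, and let $g\ge(\log n)^A$ be an integer. Then $X$ can be coupled with a uniform permutation $\sigma$ of size $n$ so that
\[
\E\sum_{i=1}^k\Bigl(|\lambda_i(X)-\lambda_i(\sigma)|+|\lambda'_i(X)-\lambda'_i(\sigma)|\Bigr)\le CK\bigl(g^A+n^3\beta(g)\bigr).
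\]
\end{theorem}

We will take $A\ge102$. The left side is at most $2kn$, so we may assume from now on that $n$ is large in terms of $k$ and $p$, and that
\begin{equation}\label{eq:g}
(\log n)^A\le g\le n^{1/100}.
\end{equation}
In particular $g$ is large. The theorem rests on the following estimate.

\begin{lemma}\label{lem:main}
Assume \eqref{eq:g}, let $m\le n/2$, and let $W,R$ be as in \eqref{eq:WR}. Then
\[
\E\,\nu(S(W,R))^2\le C\Bigl(\frac{g^{100}}{m+1}+n\beta(g)\Bigr).
\]
\end{lemma}

We postpone its proof to Section \ref{sec:near} and deduce the theorem now.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sum Proposition \ref{prop:step} over the multiples $m\le n/2$ of $p$. This reaches a word $Z=Z^{(m_*)}$ with $m_*>n/2$, and Lemma \ref{lem:main} gives
\[
|\E f(Z)-\E f(X)|\le CKg\bigl(g^{100}\log n+n^2\beta(g)\bigr)\le CK\bigl(g^{102}+n^3\beta(g)\bigr).
\]
The word $Z$ is $(pK,p)$-admissible, and its mixing coefficients are at most those of $X$. The same is true of the complement of its reversal, which has the same value of $\Gamma$ by Theorem \ref{thm:greene}. Apply the same bound to that word, using fresh uniform letters. This replaces all the remaining letters of $X$. Hence
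\[
|\E\varphi(\Gamma(X))-\E\varphi(\Gamma(\sigma))|\le CK\bigl(g^{102}+n^3\beta(g)\bigr)
\]
for every $1$-Lipschitz $\varphi$. By Kantorovich--Rubinstein duality there is a coupling in which $\E\|\Gamma(X)-\Gamma(\sigma)\|_1$ obeys the same bound. Finally, $\lambda_i=G_i-G_{i-1}$ and $\lambda'_i=G'_i-G'_{i-1}$.
\end{proof}

\begin{corollary}\label{cor:tw}
Consider $(K,p)$-admissible words of length $n\to\infty$, with $K$ fixed. Suppose that $\beta(g)=O(g^{-21A})$ uniformly in $n$. Then $n^{-1/6}(\lambda_i(X)-2\sqrt n)_{i\le k}$ converges in law to the $k$ largest points of the Airy point process, and the same holds for the columns. Moreover
\[
\E\lambda_1(X)=2\sqrt n+(\mu+o(1))n^{1/6},
\]
where $\mu$ is the mean of the GUE Tracy--Widom law. If $\beta(g)$ decays exponentially, the expected error in Theorem \ref{thm:main} is $O((\log n)^{A^2})$.
\end{corollary}
\begin{proof}
With $g=\lceil n^{1/(7A)}\rceil$ the error is $O(n^{1/7})$, and Theorem \ref{thm:bdj} applies. For the last claim take $g=\lceil(\log n)^A\rceil$.
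\end{proof}

\subsection{Examples}

\begin{corollary}\label{cor:examples}
All the conclusions of Corollary \ref{cor:tw} hold for each of the following.
\begin{enumerate}
\item[(a)] The first $n$ terms of a stationary real Markov chain with a continuous stationary law, if its transition density with respect to that law lies between two positive constants.
\item[(b)] The first $n$ terms of a stationary causal ARMA process with independent non-degenerate Gaussian innovations. An example is $X_{i+1}=\rho X_i+\xi_{i+1}$ with $|\rho|<1$.
\item[(c)] A uniform alternating permutation $\pi_1<\pi_2>\pi_3<\cdots$ of size $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a) and (b), apply the marginal distribution function to the letters, so that (A1) holds with $p=1$.

In (a), let the transition density lie in $[a,K]$ with $a>0$. All pair densities are then at most $K$, and Doeblin's coupling gives $\beta(g)\le(1-a)^g$.

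In (b), the process is exponentially $\beta$-mixing by Mokkadem's theorem on ARMA processes with absolutely continuous innovations \cite{Mok}. Normalize the marginals to be standard normal, with density $\gamma$ and distribution function $\Phi$. Correlations between distinct terms are bounded away from $\pm1$. So the density of a pair at $(x,x')$ is at most a constant times $\min(\gamma(x),\gamma(x'))$. In the coordinates $u=\Phi(x)$ and $u'=\Phi(x')$ it is therefore at most a constant times $(\gamma(x)\gamma(x'))^{-1/2}$. Since $\bar u\le2\gamma(x)$, this gives (A2).

Case (c) uses $p=2$ and is treated in Appendix \ref{app:alt}.
\end{proof}

Mixing alone is not enough. Let $X_{2i-1}=U_i$ and $X_{2i}=U_i+n^{-3}\bmod1$. Then (A1) holds and $\beta(1)=0$. But with high probability $\lambda_1(X)=2\lambda_1(U_1\cdots U_{n/2})$, which is asymptotic to $2\sqrt{2n}$.

\section{Bounds on the Set of Near-Optimal Heights}\label{sec:near}
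We now prove Lemma \ref{lem:main}. Since $\nu(S)^2\le8$, we may assume that
\[
m\ge g^{100}.
\]
Taking complements preserves $\nu$ and all the hypotheses. It is therefore enough to bound $\E\,\nu(S_j)^2$ for each $j\le k$, and we write $k$ for $j$.

The argument has three parts. We first express $B$ through the first $k$ rows of $P(W)$ and describe their law. We then show that a slight deformation of these rows turns a near-optimal cut into an optimal one, which limits how many different near-optimal heights there can be. Finally we exclude heights close to $1$.

\subsection{The First $k$ Rows}
Let $T$ consist of the first $k$ rows of $P(W)$, identified with its reading word. For an interval $I$ and $i\le k$, let $N_i(I)$ count the entries of the first $i$ rows that lie in $I$.

\begin{proposition}\label{prop:rows}
The function $B$ does not change when $W$ is replaced by $T$.
\end{proposition}
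\begin{proof}
We may assume $y_1\ge\dots\ge y_k$. Let $Q$ be a word made of $k$ increasing runs of $m+1$ letters each. The $i$-th run lies just above $y_i$, below every letter of $W$ that exceeds $y_i$, and each run lies entirely below the previous one. A chain meets at most one run, and $k$ chains that miss a run have total size less than $k(m+1)$. Hence
\[
G_k(WQ)=k(m+1)+B(y).
\]
The same identity holds for $T$ and its own function $B$. By Proposition \ref{prop:rsk}(i) and (ii), $G_k(WQ)=G_k(TQ)$.
\end{proof}

From now on we compute $B$ in $T$. If $y\le y'$ in every coordinate, then discarding the letters above $y_i$ from the $i$-th chain gives
\begin{equation}\label{eq:upper}
0\le B(y')-B(y)\le\sum_{i=1}^kN_k((y_i,y'_i]).
\end{equation}
We also need a lower bound. As $B$ is symmetric, we state it for the first coordinate.

\begin{proposition}\label{prop:gain}
Let $y_1<y_1'$. Suppose that whenever $(y_1,y'_1]$ is split into at most $k^2$ intervals, one of them contains at least $s$ entries of every row of $T$. Then
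\[
B(y_1',y_2,\dots,y_k)\ge B(y)+s.
\]
\end{proposition}
\begin{proof}
A set of entries of $T$ is a chain exactly when the row number weakly decreases as the value increases. Let $C_1,\dots,C_k$ attain $B(y)$. For $i\ge2$, mark each letter of $C_i$ after which that chain changes row. There are at most $(k-1)^2$ marks. They split $(y_1,y_1']$ into at most $k^2$ intervals of the form $(a,b]$, and in each of these every chain uses at most one row. Choose $(a,b]$ with at least $s$ entries of every row.

Call $C_i$ \emph{active} if $i=1$ or $y_i>a$. The other chains have no letter above $a$, and we leave them alone. Split each active chain into a \emph{head}, made of its letters at most $a$, and a \emph{tail}. The tail of $C_1$ is empty. Let $e_i$ be the row of the last letter of the head of $C_i$, with $e_i=k+1$ for an empty head. We may rearrange the heads freely, as long as each nonempty tail starts in a row numbered at most the corresponding $e_i$. The resulting chains respect the cut $(y_1',y_2,\dots,y_k)$.

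First we make the values $e_i\le k$ distinct. Suppose that two heads end in row $e$. Each has an initial part, possibly empty, in rows numbered above $e$. Take the head whose initial part ends at the smaller value, counting an empty part as ending at $0$, and give it all the row $e$ letters of the other head. Both are still chains, one of the $e_i$ increases, and none decreases. Repeat as long as possible.

Now suppose that each of the rows $1,\dots,\min(e_1,k)$ is used in $(a,b]$ by some tail. There are at most $k-1$ nonempty tails, so $e_1<k$, and $e_1$ different tails start in rows numbered at most $e_1$. By distinctness, at most $e_1-1$ of their chains have $e_i\le e_1$. Exchange the head of $C_1$ with the head of one that has $e_i>e_1$. This is allowed, it preserves distinctness, and it increases $e_1$.

After finitely many exchanges, some row numbered at most $\min(e_1,k)$ is unused in $(a,b]$. Append its entries in $(a,b]$ to $C_1$.
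\end{proof}

The next property holds because lowering an entry of row $i$ only relaxes the constraints on the rows beneath it.

\begin{proposition}\label{prop:density}
Fix $i\le k$. Let $t_1<\dots<t_N$ be the entries of the first $i$ rows of $P(W)$, and let $\tau$ list the rows in which they lie. On the event that $\tau$ takes a given value, $(t_1,\dots,t_N)$ has a density on $\{0<t_1<\dots<t_N<1\}$ that is nonincreasing in each coordinate.
\end{proposition}
\begin{proof}
The order statistics of $W$ have density $m!$ and are independent of its relative order. By Proposition \ref{prop:rsk}(iv), $P(W)$ therefore has the constant density $f^\lambda$ on the set of fillings of shape $\lambda$ that increase along rows and columns. Integrate out the rows after row $i$, and sum over the shapes with the prescribed first $i$ rows. The domain of integration depends on $(t_1,\dots,t_N)$ only through the condition that each entry of row $i+1$ exceeds the entry above it. It grows when the $t$'s decrease.
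\end{proof}

We measure heights by $z(y)=2\sqrt{my}$, and write $\|I\|$ for the length of $z(I)$. By Proposition \ref{prop:rsk}(iii), $N_i([0,y])=G_i(W^{\le y})$. Appendix \ref{app:tail} shows that there is an absolute $c_0>0$ such that, whenever $z=z(y)$ is large,
\begin{equation}\label{eq:global}
\Prob\bigl(|N_i([0,y])-iz|>z^{3/4}\bigr)\le\exp(-z^{c_0}).
\end{equation}
Proposition \ref{prop:density} turns this global estimate into a local one. Call $T$ \emph{regular} if
\begin{equation}\label{eq:regular}
\bigl|N_i(I)-i\|I\|\bigr|\le g^{1/10}\bigl(1+\|I\|^{1/2}\bigr)
\end{equation}
for all $i\le k$ and all intervals $I$ with $\|I\|\le g^3$ that lie in the range
\[
\mathcal R=\{y:\ z(y)\ge g^{16},\ y\le1-g^{-6}\}.
\]

\begin{proposition}\label{prop:regular}
If $A$ is a large enough absolute constant, then $T$ is regular with probability at least $1-n^{-3}$.
\end{proposition}
\begin{proof}
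Fix $i$ and an interval $I=(a,b]$ with $\|I\|\le g^3+2$, whose endpoints have integer $z$-values within distance $1$ of $z(\mathcal R)$. Put $z=z(a)$. Let $J\supset I$ be an interval with $\|J\|=z^{7/8}$ that shares an endpoint with $I$. Both choices of $J$ lie in $[0,1]$. At the upper end this is because
\[
z(1)-z(1-g^{-6})\ge z(1)g^{-6}/2\quad\text{and}\quad z(1)^{1/8}\ge g^{25/4}.
\]

Condition on $\tau$ and on the entries of the first $i$ rows that lie outside $J$. This determines $N=N_i(J)$. List the $N$ entries in $J$ in random order. Sorting is a monotone map, so by Proposition \ref{prop:density} their density on $J^N$ is nonincreasing in each coordinate. Harris's inequality \cite{Har} says that a nonincreasing and a nondecreasing function of independent variables are negatively correlated. Hence every increasing event is at most as likely as it is for independent uniform points of $J$.

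If $I$ is the top part of $J$, it follows that $N_i(I)$ is stochastically at most a binomial variable with parameters $N$ and $|I|/|J|$. If $I$ is the bottom part, it is stochastically at least such a variable.

By \eqref{eq:global} at the two ends of $J$, we have $N=i\|J\|(1+O(z^{-1/8}))$, except with probability $2\exp(-g^{c_0})$. Since $dy=z\,dz/(2m)$, we also have $|I|/|J|=(1+O(z^{-1/8}))\|I\|/\|J\|$. So in both cases the binomial mean is
\[
i\|I\|\bigl(1+O(g^{-2})\bigr)=i\|I\|+O(\|I\|^{1/2}).
\]
By Bernstein's inequality, \eqref{eq:regular} holds for $I$ with an extra factor $1/4$ on the right, except with probability $4\exp(-g^{c_0})+2\exp(-cg^{1/10})$. For $A$ large and $n$ large, this is at most $n^{-10}$ by \eqref{eq:g}.

Take a union bound over $i$ and the $O(n)$ intervals considered. Any other interval in $\mathcal R$ with $\|I\|\le g^3$ lies between two of these (the smaller possibly empty) whose lengths differ from its own by at most $2$. This gives \eqref{eq:regular}.
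\end{proof}

In particular, if $T$ is regular and $I\subset\mathcal R$ has $g\le\|I\|\le g^3$, then
\begin{equation}\label{eq:rows}
\text{every row has at least }\|I\|/2\text{ entries in }I,\qquad N_k(I)\le2k\|I\|.
\end{equation}

\subsection{Heights Away from $1$}
In this subsection $R$ is an arbitrary fixed word, and only $W$ is random.

\begin{proposition}\label{prop:bulk}
For every fixed $R$,
\[
\E\,\nu\bigl(S_k\cap[0,1-g^{-5}]\bigr)^2\le Cg^{37}/m.
\]
\end{proposition}
\begin{proof}
Put $\ell=g^3$. Divide the heights into \emph{cells} $I_q=\{y:q\ell<z(y)\le(q+1)\ell\}$, and write
\[
\hat I_q=I_{q-1}\cup I_q\cup I_{q+1}\cup I_{q+2}.
\]
Call $q$ \emph{usable} if $(q-1)\ell\ge g^{16}$ and $I_q$ meets $[0,1-g^{-5}]$. Since $m\ge g^{100}$, the cells $I_{q-1},\dots,I_{q+3}$ then lie in $\mathcal R$. A usable $q$ is \emph{live} if some near-optimal cut has a coordinate in $I_q$, and such a cut is a \emph{witness} for $q$. Let $\Lambda$ be the number of live $q$.

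On $[0,1-g^{-5}]$ the density of $\nu$ is at most $g^{5/2}u^{-1/2}$, and $u^{-1/2}du=m^{-1/2}dz$. Therefore
\[
\nu\bigl(S_k\cap[0,1-g^{-5}]\bigr)\le g^{5/2}m^{-1/2}\bigl(2g^{16}+\Lambda\ell\bigr).
\]
By Proposition \ref{prop:regular}, it suffices to show that
\begin{equation}\label{eq:Lambda}
\E[\Lambda^2;\ T\text{ regular}]\le C.
\end{equation}

\medskip\noindent\emph{Good pairs and marked pairs.}
An ordered pair $(q,q')$ of live indices is \emph{good} if $\hat I_q\cap\hat I_{q'}=\emptyset$ and $q'$ has a witness with no coordinate in $\hat I_q$. Given $q'$, the first condition excludes $7$ values of $q$. The second excludes at most $4k$, as we see by fixing one witness. So if $M$ is the number of good pairs, then $\Lambda^2\le(4k+7)\Lambda+M$, and hence
\begin{equation}\label{eq:good}
\Lambda^2\le(4k+7)^2+2M.
\end{equation}

A pair $(q,q')$ of usable indices is \emph{marked} if
\begin{enumerate}
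\item[(i)] every cut that maximizes $H$ has a coordinate in $\hat I_q$, and
\item[(ii)] among the cuts with no coordinate in $\hat I_q$, every maximizer of $H$ has a coordinate in $\hat I_{q'}$.
\end{enumerate}
Fixing one maximizer in each condition shows that, for any $T$, at most $16k^2$ pairs are marked. We will map good pairs to marked pairs by a deformation that costs at most a factor $2$ in probability.

\medskip\noindent\emph{The deformation.}
Let $\theta_q(z)$ equal $1$ on $[q\ell,(q+2)\ell]$, vanish outside $[(q-1)\ell,(q+3)\ell]$, and be linear on the two remaining intervals. Fix usable $q,q'$ with $\hat I_q\cap\hat I_{q'}=\emptyset$, and put
\[
h=40k^6g,\qquad h'=8k^2g,\qquad \psi(z)=z-h\theta_q(z)-h'\theta_{q'}(z).
\]
Let $\Psi$ be the increasing homeomorphism of $[0,1]$ given by $\psi$ in the coordinate $z$. It satisfies $\Psi(y)\le y$ and is the identity outside $\hat I_q\cup\hat I_{q'}$. Its inverse raises $z$ by exactly $h$ on $I_q$, by exactly $h'$ on $I_{q'}$, and by at most $h'$ on $\hat I_{q'}$.

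Apply $\Psi$ to all entries of $T$, leaving $R$ unchanged. The relative order of the entries is preserved, so the function $H$ of the new tableau $\Psi T$ is
\[
H^\Psi(y)=B(\Psi^{-1}y_1,\dots,\Psi^{-1}y_k)+F(y).
\]

Suppose that $T$ is regular and $(q,q')$ is good, and let $G=\max H$. Combining \eqref{eq:rows} with \eqref{eq:upper} and Proposition \ref{prop:gain} gives four estimates.
\begin{itemize}
\item A witness for $q$ has $H^\Psi\ge G-3g+h/(2k^2)=G-3g+20k^4g$.
\item A cut with no coordinate in $\hat I_q$ has $H^\Psi\le G+2k^2h'=G+16k^4g$.
\item A witness for $q'$ has $H^\Psi\ge G-3g+h'/(2k^2)=G+g$.
\item A cut with no coordinate in $\hat I_q\cup\hat I_{q'}$ has $H^\Psi=H\le G$.
\end{itemize}
The first two give (i) for $\Psi T$. The last two give (ii), because some witness for $q'$ avoids $\hat I_q$. So $(q,q')$ is marked for $\Psi T$.

\medskip\noindent\emph{The cost of the deformation.}
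For a fixed $\tau$, the map $T\mapsto\Psi T$ is injective. Its Jacobian is the product, over the entries of $T$, of $\psi'(z)\psi(z)/z$. Let $T$ be regular and put $\eta=h/\ell=O(g^{-2})$. The derivative $\psi'$ equals $1-\eta$ on $I_{q-1}$, equals $1+\eta$ on $I_{q+2}$, and equals $1$ on the two cells between. By \eqref{eq:regular}, each of these cells contains $k\ell+O(g^{8/5})$ entries. So the logarithm of the product of $\psi'$ over the entries in $\hat I_q$ is
\[
O(\eta g^{8/5}+\eta^2\ell)=O(g^{-2/5}).
\]
The same holds for $\hat I_{q'}$. The factors $\psi(z)/z$ differ from $1$ for only $O(g^3)$ entries, and each is $1-O(g^{-15})$. Hence the Jacobian is at least $1/2$.

Since $\Psi$ moves no entry upwards, Proposition \ref{prop:density} shows that the density at $\Psi T$ is at least the density at $T$. Changing variables and summing over $\tau$, we get
\[
\Prob\bigl(T\text{ regular},\ (q,q')\text{ good}\bigr)\le2\,\Prob\bigl((q,q')\text{ marked}\bigr).
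\]
Summing over pairs gives $\E[M;\ T\text{ regular}]\le32k^2$. With \eqref{eq:good}, this proves \eqref{eq:Lambda}.
\end{proof}

\subsection{Heights Close to $1$}
We now let $R$ be random again, as in \eqref{eq:WR}. It has at least $n/2-3g$ letters.

\begin{proposition}\label{prop:top}
With probability at least $1-n^{-3}-n\beta(g)$, the set $S_k$ does not meet $(1-g^{-5},1]$.
\end{proposition}
\begin{proof}
Split the positions of $R$ into residue classes modulo $g+1$. Each class has at most $n/g$ letters. A class of $N$ letters is within $N\beta(g)$ in total variation of independent letters with the same marginals, as we see by splitting off one letter at a time. These errors add up to at most $n\beta(g)$.

Let $\varepsilon\in\{g^{-2},g^{-5}\}$, and consider a class of independent letters with densities at most $p$. The expected number of its increasing subsequences of length $s$ inside $(1-\varepsilon,1]$ is at most
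\[
\binom Ns\frac{(p\varepsilon)^s}{s!}\le\Bigl(\frac{e^2np\varepsilon}{gs^2}\Bigr)^s,
\]
and the same holds for decreasing ones. For $s=\lceil4\sqrt{p\varepsilon n/g}\rceil\ge n^{1/3}$ this is at most $2^{-s}$. By Hoeffding's inequality, the number of letters of the class in $(1-\varepsilon,1]$ is within $n^{2/3}$ of its mean, except with probability $2\exp(-n^{1/3})$. By (A1), these means add up to at least $\varepsilon n/3$.

Add over the classes, and apply \eqref{eq:global} at the heights $1-g^{-2}$ and $1$. With the stated probability, all of the following hold.
\begin{enumerate}
\item[(a)] Chains of $R$ in $(1-g^{-5},1]$ have at most $C\sqrt n/g^2$ letters.
\item[(b)] Monotone subsequences of $R$ in $(1-g^{-2},1]$ have at most $C\sqrt{n/g}$ letters.
\item[(c)] At least $n/(4g^2)$ letters of $R$ lie in $(1-g^{-2},1]$.
\item[(d)] $N_k((1-g^{-2},1])\le C(\sqrt m/g^2+m^{3/8})\le C\sqrt n/g^2$.
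\end{enumerate}

Let $y$ be a cut with $y_1>1-g^{-5}$, and let $y'$ be obtained by lowering $y_1$ to $1-g^{-2}$. By \eqref{eq:upper} and (d), this lowers $B$ by at most $C\sqrt n/g^2$.

Take chains that attain $F(y)$ and discard the first, which costs at most $C\sqrt n/g^2$ by (a). By (b) and (c), the other chains leave at least $n/(5g^2)$ letters of $R$ in $(1-g^{-2},1]$ unused. By (b) and the Erd\H os--Szekeres theorem, these letters contain a chain of size at least $c\sqrt n/g^{3/2}$. Using it as the new first chain gives
\[
H(y')-H(y)\ge c\sqrt n/g^{3/2}-C\sqrt n/g^2>3g.
\]
So $y$ is not near-optimal. By symmetry the same holds for the other coordinates.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
The words $W$ and $R$ are independent, so Proposition \ref{prop:bulk} applies conditionally on $R$. Together with Proposition \ref{prop:top} it gives
\[
\E\,\nu(S_k)^2\le Cg^{37}/m+8\bigl(n^{-3}+n\beta(g)\bigr)
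\]
for $m\ge g^{100}$. The reductions at the start of this section complete the proof.
\end{proof}

\section{Conclusions}\label{sec:conclusions}
Several questions are left open by our method.

\medskip\noindent{\bf Deterministic orbits.} For the orbit of a random point under an expanding map, a pair of letters has no density. Proposition \ref{prop:step} would then require showing that $S$ rarely contains both a height and its image under the map. A bound on the measure of $S$ does not give this.

\medskip\noindent{\bf The rate of mixing.} We made no attempt to optimize $A$, so the polynomial rate in Corollary \ref{cor:tw} is surely too strong. For a stationary Gaussian sequence, how slowly can the correlations decay before the Tracy--Widom limit is lost?

\medskip\noindent{\bf The size of the error.} For exponentially mixing sequences we obtain a power of $\log n$. We do not know whether the first rows can be coupled with bounded expected error, or how the error depends on $k$ when $k$ grows with $n$.

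\appendix

\section{The Tail Estimate}\label{app:tail}
We prove \eqref{eq:global}. Here a statement about a large parameter $N$ is \emph{very likely} if it fails with probability at most $\exp(-N^{a})$ for an absolute $a>0$.

Let $M$ be a median of $\lambda_1$ for $N$ independent uniform letters. Talagrand \cite[Section 7.1]{Tal} proved that
\[
\Prob(|\lambda_1-M|\ge s)\le4\exp\Bigl(-\frac{s^2}{4(M+s)}\Bigr),
\]
and $M=2\sqrt N+O(N^{1/6})$ by Theorem \ref{thm:bdj}. So it is very likely that $|\lambda_1-2\sqrt N|\le N^{3/10}$. This bounds $G_i\le i\lambda_1$ from above.

For the lower bound, realize the word by $N$ independent uniform points of the unit square. Divide the square into a $b\times b$ grid, with $b=\lfloor N^{1/7}\rfloor$. Each cell holds a binomial number of points with mean $N/b^2$. By Chernoff's bound and the previous paragraph, it is very likely that every cell contains a chain of size at least $2\sqrt N/b-O(N^{3/14})$.

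For $j=0,\dots,i-1$, concatenate these chains along the cells $(s,s+j)$ with $1\le s\le b-i$. This gives $i$ disjoint chains. Hence it is very likely that $G_i=2i\sqrt N+O(N^{5/14})$.

Finally, the length $N$ of $W^{\le y}$ is binomial with mean $z^2/4$, so it is very likely that $2\sqrt N=z+O(z^{1/2})$. Given $N$, the letters of $W^{\le y}$ are independent and uniform on $[0,y]$. The total error is $O(z^{5/7})$, which is less than $z^{3/4}$ for large $z$.

\section{Alternating Permutations}\label{app:alt}
We prove Corollary \ref{cor:examples}(c), using the known Markov description of alternating permutations; see \cite{DW}.

A uniform alternating permutation is the relative order of a uniform point $x$ of the polytope $\{x\in[0,1]^n:x_1<x_2>x_3<\cdots\}$. Put $v_i=x_i$ for odd $i$ and $v_i=1-x_i$ for even $i$. The density of $v$ is proportional to $\prod_iQ(v_i,v_{i+1})$, where
\[
Q(v,v')=\tfrac\pi2\,\mathbf 1\{v+v'<1\}.
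\]
The functions $\sqrt2\cos((2j+1)\pi v/2)$, for $j\ge0$, form an orthonormal basis of $L^2[0,1]$. Direct integration shows that they are eigenfunctions of $Q$, with eigenvalues $(-1)^j/(2j+1)$. With $\xi(v)=\sqrt2\cos(\pi v/2)$, the iterated kernels therefore satisfy
\begin{equation}\label{eq:kernel}
Q^d(v,v')=\xi(v)\xi(v')+O(3^{-d})
\end{equation}
uniformly for $d\ge1$.

Let $\tilde v$ be the stationary Markov chain with path density $\xi(v_1)\prod_iQ(v_i,v_{i+1})\,\xi(v_n)$. Let $X$ be obtained from it by complementing the even letters. The odd letters of $X$ have density $2\cos^2(\pi u/2)$ and the even ones have density $2\sin^2(\pi u/2)$, so (A1) holds with $p=2$. Two letters of $\tilde v$ at distance $d$ have joint density $\xi(v)Q^d(v,v')\xi(v')$. By \eqref{eq:kernel} and the Markov property, (A2) holds with an absolute constant and $\beta(g)=O(3^{-g})$. So Corollary \ref{cor:tw} applies to $X$. If $n$ is odd, we first drop one letter, at a cost of $O(1)$ by Proposition \ref{prop:lip}.

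It remains to compare $x$ with $X$. Put $s=\lceil\log n\rceil$, and delete the first $s$ and the last $s$ letters of $v$. The remaining letters have density proportional to
\[
a(v_{s+1})\prod_{i=s+1}^{n-s-1}Q(v_i,v_{i+1})\;a(v_{n-s}),\qquad a=Q^s\mathbf 1=\Bigl(\int_0^1\xi\Bigr)\xi+O(3^{-s}).
\]
For $\tilde v$ the corresponding density has $\xi$ in place of $a$. The product of the kernels has bounded integral by \eqref{eq:kernel}. So the two laws differ by $O(3^{-s})=O(1/n)$ in total variation.

We can thus couple $x$ and $X$ so that, with probability $1-O(1/n)$, they differ in at most $2s$ letters. Proposition \ref{prop:lip} then gives $\E\|\Gamma(x)-\Gamma(X)\|_1=O(\log n)$, and the claim follows.

\end{document}
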